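\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{rk}{Remark}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\ep{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\logit}{logit}

\begin{document}

\title{Long time behavior of random and nonautonomous Fisher-KPP equations with a sign-changing growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider fronts of the equation
$$
u_t=u_{xx}+a(t)u(1-u),\quad x\in\R,
\eqno(1)
$$
with no assumption on the sign, the size or the averages of $a$. Let $A(t)=\int_0^ta$. We show that the front issued from a step function is located at the value of an explicit two-player game driven by $A$, up to an error of order $(t\ln(2+\max_{[0,t]}|A|))^{1/2}$, and that this order is optimal. The theorems of Salako and Shen on the spreading speed interval and the take-over property extend to growth rates of arbitrary sign. In particular, if $a$ is stationary ergodic with mean $\hat a\in\R$, the front has speed $2\sgn(\hat a)\sqrt{|\hat a|}$. If $A$ satisfies an invariance principle, the front has Gaussian fluctuations of order $t^{1/2}$ when $\hat a\ne0$. In the critical case $\hat a=0$ it moves on the scale $t^{3/4}$ and converges to a non-Gaussian process. We obtain the tail of this limit and a law of the iterated logarithm, and show that the same limit arises for reactions which are not of KPP type.
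\end{abstract}

\section{Introduction and statements of the main results}

This paper studies the motion of fronts in the random equation
\begin{equation}\label{random-eq}
u_t=u_{xx}+a(\theta_t\omega)u(1-u),\quad x\in\R,
\end{equation}
and in its nonautonomous counterpart
\begin{equation}\label{main-eq}
u_t=u_{xx}+a(t)u(1-u),\quad x\in\R.
\end{equation}
In \eqref{random-eq}, $(\Omega,\mathcal F,\P,\{\theta_t\}_{t\in\R})$ is an ergodic metric dynamical system and $a:\Omega\to\R$ is measurable. We often write $a(t)$ for $a(\theta_t\omega)$. In both equations $a(t)$ is locally H\"older continuous and \emph{may change sign}. In Fisher's model, $u$ is the frequency of an allele and $a$ is its selective advantage, so this describes an environment which favors each of two alleles in turn. We consider solutions with values in $[0,1]$; larger ones can blow up when $a<0$.

For a constant $a>0$, the state $1$ invades the state $0$ at speed $2\sqrt a$ (see \cite{Fis,KPP,ArWe}), with a logarithmic delay \cite{Bra}. Spreading in general time dependent KPP media is studied in \cite{NaRo,BeNa}. Salako and Shen \cite{SaSh1} consider positive, possibly unbounded, growth rates whose least and greatest means
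$$
\underline a=\lim_{r\to\infty}\inf_{t-s\ge r}\frac1{t-s}\int_s^ta(\tau)d\tau,\qquad
\bar a=\lim_{r\to\infty}\sup_{t-s\ge r}\frac1{t-s}\int_s^ta(\tau)d\tau
$$
satisfy $0<\underline a\le\bar a<\infty$. They prove that the spreading speed interval is $[2\sqrt{\underline a},2\sqrt{\bar a}]$ \cite[Theorems 1.2, 1.3, 1.5]{SaSh1}, and that front-like solutions of \eqref{random-eq} take over at speed $2\sqrt{\hat a}$, where $\hat a=\int_\Omega a\,d\P$ \cite[Theorem 1.4]{SaSh1}. In \cite{SaSh1,SaSh2} they propose to treat positive growth rates under the sole assumption $\hat a<\infty$. Finer asymptotics for the related branching processes in time dependent environments are obtained in \cite{FaZe,Mal,MaZe,MaMi,Kri}, and stochastic traveling waves for equations driven by a white noise in time are constructed in \cite{TrWo}.

In the KPP theory, the reaction lies below its linearization at $0$, and the front is driven by the tail ahead of it. Both facts fail when $a$ changes sign. While $a<0$, the KPP inequality is reversed and the state $1$ is unstable. The front then retreats at a rate set by the tail behind it, which was formed during earlier advances. Our objective is to determine the resulting motion for an arbitrary growth rate.

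To state the results, put
$$
A(t)=\int_0^ta(\tau)d\tau,\qquad \Phi(r)=2\sgn(r)\sqrt{|r|},\qquad \logit v=\ln\frac v{1-v}.
$$
Let $u(t,x;u_0,a)$ denote the solution of \eqref{main-eq} with initial function $u_0$, and let $u_0^*=\mathbf 1_{(-\infty,0)}$. For $t>0$, the function $u(t,\cdot;u_0^*,a)$ decreases strictly from $1$ to $0$. For $y\in\R$ we define $x_y(t)$ by
$$
\logit u(t,x_y(t);u_0^*,a)=y .
$$
Then $x(t):=x_0(t)$ is the point where the solution equals $1/2$. We set $x(0)=0$.

\begin{defin}\label{V-def}
For $s\ge0$, $c\in\R$ and $V\in C(\R)$, let
$$
(S_{s,c}V)(b)=\begin{cases}
\displaystyle\max_{0\le r\le b-c}\big\{V(b-r)+2\sqrt{sr}\big\}&\text{if }b\ge c,\\[2mm]
\displaystyle\min_{0\le r\le c-b}\big\{V(b+r)-2\sqrt{sr}\big\}&\text{if }b\le c.
\end{cases}
$$
If $B$ is a step function, equal to $B_k$ on $[t_{k-1},t_k)$ with $0=t_0<\dots<t_n=t$, let
$$
V_t(\cdot\,;B)=S_{t_n-t_{n-1},B_n}\cdots S_{t_1-t_0,B_1}\,0 .
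$$
If $A$ is right continuous with left limits, let $V_t(b;A)$ be the limit of $V_t(b;B)$ as the step function $B$ tends to $A$ uniformly, and let
$$
\Xi_t(A)=V_t(A(t);A).
$$
\end{defin}

The limit exists by Lemma \ref{extension-lm}. The number $\Xi_t(A)$ is the value of the following game. A curve $b(s)$ starts from $b(t)=A(t)$ and is drawn backward in time. It may only move toward the graph of $A$. One player steers it while it is above the graph and tries to maximize $\int_0^t\Phi(b'(s))ds$. The other steers it while it is below the graph and tries to minimize the same integral.

Our first theorem locates the whole profile of the front.

\begin{tm}\label{location-tm}
\begin{itemize}
\item[(i)] For every growth rate $a$, every $t>0$ and every $y\in\R$,
$$
\big|x_y(t)-V_t(A(t)-y;A)\big|\le 8\Big(t\,\ln\big(100+2|y|+2\max_{[0,t]}|A|\big)\Big)^{1/2}.
$$
In particular, with $y=0$, this bounds $|x(t)-\Xi_t(A)|$.
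\item[(ii)] The order of the error is optimal. For every $t>0$ and every sufficiently large $h$, there is a smooth $a$ with $\max_{[0,t]}|A|=h$ and $x(t)-\Xi_t(A)\ge\sqrt{t\ln h}$.
\end{itemize}
\end{tm}

The next two theorems extend the results of \cite{SaSh1} to means of either sign. Let $X_c^+$ be the set of continuous $u_0:\R\to[0,1]$ with nonempty compact support. Let $\tilde X_c^+$ be the set of continuous $u_0:\R\to[0,1]$ which vanish for large $x$ and satisfy $\liminf_{x\to-\infty}u_0(x)>0$.

\begin{tm}\label{interval-tm}
Assume that $\underline a$ and $\bar a$ are finite. Then the spreading speed interval of \eqref{main-eq} is $[\Phi(\underline a),\Phi(\bar a)]$. That is, for $u_0=u_0^*$,
\begin{align*}
\lim_{t\to\infty}\sup_{s\in\R,\,x\ge ct}u(t,x;u_0,a(s+\cdot))&=\begin{cases}0,&c>\Phi(\bar a),\\ 1,&c<\Phi(\bar a),\end{cases}\\
\lim_{t\to\infty}\inf_{s\in\R,\,x\le ct}u(t,x;u_0,a(s+\cdot))&=\begin{cases}0,&c>\Phi(\underline a),\\ 1,&c<\Phi(\underline a).\end{cases}
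\end{align*}
If $\underline a>0$, the same holds for every $u_0\in\tilde X_c^+$. It then also holds for every $u_0\in X_c^+$ and $c>0$, with the constraints $|x|\ge ct$ and $|x|\le ct$.
\end{tm}

\begin{tm}\label{takeover-tm}
Consider \eqref{random-eq} with $a\in L^1(\Omega)$. For a.e. $\omega$ we have $x(t)/t\to\Phi(\hat a)$ and, for $u_0=u_0^*$ and every $\ep>0$,
\begin{equation}\label{takeover-eq}
\lim_{t\to\infty}\sup_{x\ge(\Phi(\hat a)+\ep)t}u(t,x;u_0,a)=0,\qquad
\lim_{t\to\infty}\inf_{x\le(\Phi(\hat a)-\ep)t}u(t,x;u_0,a)=1.
\end{equation}
If $\hat a>0$, then \eqref{takeover-eq} holds for every $u_0\in\tilde X_c^+$. It then also holds for every $u_0\in X_c^+$ and $\ep<\Phi(\hat a)$, with the constraints placed on $|x|$.
\end{tm}

When $\hat a=0$, the speed vanishes and the motion takes place on a smaller scale. To describe it we use the following assumption, in which $W$ is a standard Brownian motion and $\Rightarrow$ denotes convergence in law as $T\to\infty$.

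\medskip
\noindent{\bf (H)} {\it $a\in L^1(\Omega)$, and $\big(T^{-1/2}(A(Ts)-\hat aTs)\big)_{s\in[0,1]}\Rightarrow\sigma W$ in $C([0,1])$ for some $\sigma>0$.}
\medskip

\begin{tm}\label{fluctuation-tm}
Assume {\bf (H)}.
\begin{itemize}
\item[(i)] If $\hat a\ne0$, then $T^{-1/2}(x(T)-\Phi(\hat a)T)\Rightarrow\sigma|\hat a|^{-1/2}W_1$.
\item[(ii)] If $\hat a=0$, then
\begin{equation}\label{critical-eq}
\big(T^{-3/4}x(Ts)\big)_{s\in[0,1]}\Rightarrow\big(\sqrt\sigma\,\Xi_s(W)\big)_{s\in[0,1]}\quad\text{in }C([0,1]).
\end{equation}
The law of $\Xi_1(W)$ is symmetric, and $\displaystyle\lim_{r\to\infty}r^{-4}\ln\P(\Xi_1(W)>r)=-\frac1{32}$.
\item[(iii)] Suppose that $\hat a=0$ and that $A$ obeys Strassen's law: almost surely, the functions $A(T\cdot)/\sqrt{2\sigma^2T\ln\ln T}$ are relatively compact in $C([0,1])$ as $T\to\infty$, with limit set $\{\alpha:\alpha(0)=0,\ \int_0^1\alpha'^2\le1\}$. Then, almost surely, the set of limit points of
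$$
\frac{x(T)}{T^{3/4}(2\sigma^2\ln\ln T)^{1/4}}
$$
is $[-2,2]$.
\end{itemize}
\end{tm}

For example, the stationary Ornstein--Uhlenbeck process $da=-a\,dt+\sigma dW$ satisfies the hypotheses of (ii) and (iii), since $A(t)=\sigma W_t+a(0)-a(t)$.

The critical limit does not depend on the logistic form of the reaction.

\begin{tm}\label{universal-tm}
Assume {\bf (H)} with $\hat a=0$. Let $g\in C^2([0,1])$ be positive on $(0,1)$, with $g(0)=g(1)=0$ and $g'(0)=-g'(1)=1$. Then \eqref{critical-eq} also holds for the point $x(t)$ at which the solution of
\begin{equation}\label{g-eq}
u_t=u_{xx}+a(t)g(u),\qquad u(0,\cdot)=u_0^*,
\end{equation}
equals $1/2$.
\end{tm}

Theorem \ref{other-data-tm} below gives the critical limit for compactly supported initial functions. We make four remarks on these results.

First, if $a\ge0$, only the maximizing player moves, and $\Xi_t(A)=2\int_0^t\sqrt{A_*'}$, where $A_*$ is the least concave majorant of $A$ on $[0,t]$ (Lemma \ref{monotone-lm}). Formulas of this kind are known for branching processes and random energy models \cite{BoKu,FaZe,Mal}, and for special positive growth rates the error is known to be much smaller than ours (see, e.g., \cite{Bra}). The point of Theorem \ref{location-tm} is that it allows changes of sign and is uniform over all growth rates. To our knowledge, the game and the critical law \eqref{critical-eq} are new. We do not have a closed form for the law of $\Xi_1(W)$.

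Second, for $A(t)>0$ the linearization at $0$ predicts the position $2\sqrt{tA(t)}$. The proof of Theorem \ref{fluctuation-tm}(i) confirms this up to $o(\sqrt t)$ when $\hat a>0$. When $\hat a=0$, the prediction fails at leading order, because $\Xi_t$ depends on the whole path. On the other hand, the shape of $g$ has no effect in Theorem \ref{universal-tm}, although for $a\equiv1$ a suitable $g$ in that class makes the speed arbitrarily large.

Third, Theorem \ref{takeover-tm} contains the take-over property under the assumption proposed in \cite{SaSh1}. Theorem \ref{location-tm} also applies to growth rates with infinite mean, and to the stochastic Fisher-KPP equation discussed in \cite{SaSh1} at its critical noise strength. See Remark \ref{stable-rk} and Corollary \ref{spde-cor}.

Fourth, several of our tools are classical. Passing to a first order problem through a logarithmic transformation goes back to Freidlin \cite{Fre} and to Evans and Souganidis \cite{EvSo}. Removing $A$ by a change of unknown, and extending a solution map by continuity in the uniform norm of the driving path, is in the spirit of Lions and Souganidis \cite{LiSo}. The penalization in Lemma \ref{comparison-lm} is a form of the doubling of variables of Crandall and Lions \cite{CrLi}. What makes these tools work here is that the equation for $\logit u-A$ is monotone with respect to the path $A$.

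The paper proceeds as follows. Section 2 contains preliminary lemmas. Theorem \ref{location-tm} is proved in Section 3, and Theorems \ref{interval-tm} and \ref{takeover-tm} in Section 4. Section 5 treats the fluctuations and the critical case.

\section{Preliminary lemmas}

This section collects the facts about \eqref{main-eq} and about $V_t$ that are needed later.

Let $u_0:\R\to[0,1]$ be measurable, and equal neither to $0$ a.e. nor to $1$ a.e. Then $0<u<1$ for $t>0$. We write
$$
Y(t,x;u_0,a)=\logit u(t,x;u_0,a),\qquad Z=Y-A(t).
$$
Since $u_x=u(1-u)Y_x$, equation \eqref{main-eq} is equivalent to
\begin{equation}\label{Z-eq}
Z_t=Z_{xx}+\beta(Z+A(t))Z_x^2,\qquad \beta(Y)=1-2u=-\tanh(Y/2).
\end{equation}
The same change of unknown carries sub- and supersolutions to sub- and supersolutions. For $x>0$, comparison with the heat equation gives
\begin{equation}\label{gauss-eq}
u(t,x;u_0^*,a)\le\exp\Big(\int_0^t|a|-\frac{x^2}{4t}\Big).
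\end{equation}
We will use two symmetries. The function $1-u(t,-x)$ solves \eqref{main-eq} with $A$ replaced by $-A$, and $u(Tt,\sqrt Tx)$ solves it with $A$ replaced by $A(T\cdot)$. Both transformations preserve $u_0^*$.

\begin{lem}\label{stability-lm}
Let $a$ and $\tilde a$ be piecewise H\"older continuous. For all $t>0$ and $x\in\R$,
$$
Y(t,x;u_0,a)-Y(t,x;u_0,\tilde a)\le\max_{0\le s\le t}\int_s^t(a-\tilde a).
$$
\end{lem}

\begin{proof}
Let $\tilde A$ and $\tilde Z$ correspond to $\tilde a$, and put $m=\sup_{[0,t]}(\tilde A-A)\ge0$. As $\beta$ is decreasing, $\beta(\tilde Z+\tilde A)\ge\beta(\tilde Z+m+A)$ on $(0,t]$. Hence $\tilde Z+m$ is a supersolution of \eqref{Z-eq}, and $\logit^{-1}(\tilde Z+m+A)$ is a bounded supersolution of \eqref{main-eq}. Its initial value is at least $u_0$. The comparison principle gives $Z\le\tilde Z+m$, which at time $t$ is the asserted inequality.
\end{proof}

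The function $Z$ is unbounded, so we introduce a smooth truncation.

\begin{lem}\label{truncation-lm}
Let $R\in\R$ and $\hat Z=-\ln(e^{-Z}+e^{-R})$. Then $0\le\min\{Z,R\}-\hat Z\le\ln2$, and
\begin{equation}\label{hatZ-eq}
\hat Z_t=\hat Z_{xx}+\hat\beta\,\hat Z_x^2,\qquad \hat\beta+1=(\beta(Y)+1)(1+e^{Y-A-R}).
\end{equation}
At all times at which $A+R\ge0$, we have $\hat\beta\le1$ and $\hat\beta\le-1+2e^{-\hat Z-A}$.
\end{lem}

\begin{proof}
Write $\hat Z=\chi(Z)$. Then $\chi'=(1+e^{Z-R})^{-1}$ and $\chi''=-\chi'(1-\chi')$, so that $\hat\beta=(\chi'\beta-\chi'')/\chi'^2=(\beta+1)/\chi'-1$. This is \eqref{hatZ-eq}. The two bounds follow from $\beta(Y)+1=2/(1+e^Y)$ and $e^{-Y}+e^{-A-R}=e^{-\hat Z-A}$.
\end{proof}

We turn to the game. Lebesgue measure is denoted by $|\cdot|$.

\begin{lem}\label{step-lm}
Let $B$ and $\tilde B$ be step functions on $[0,t]$.
\begin{itemize}
\item[(1)] $V_t(b;B)$ does not depend on the partition and is continuous in $(t,b)$. For $c\in\R$ and $T,h>0$,
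\begin{gather*}
V_t(b+c;B+c)=V_t(b;B),\qquad V_t(-b;-B)=-V_t(b;B),\\
V_{Tt}(hb;hB(\cdot/T))=\sqrt{Th}\,V_t(b;B).
\end{gather*}
\item[(2)] $0\le V_t(b+d;B)-V_t(b;B)\le\sqrt{8td}$ for all $d\ge0$.
\item[(3)] If $|b|,|B|,|\tilde B|\le h$, then $V_t(b;B)\le V_t(b;\tilde B)+4\big(h\,|\{B<\tilde B\}|\big)^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The identity $\max_{r_1+r_2=r}(\sqrt{s_1r_1}+\sqrt{s_2r_2})=\sqrt{(s_1+s_2)r}$ gives $S_{s_1,c}S_{s_2,c}=S_{s_1+s_2,c}$. If $V$ is continuous and nondecreasing, then $S_{s,c}V(b)$ is continuous in $(s,b)$ and nondecreasing in $b$, and $S_{0,c}V=V$. The three identities are immediate from the definition.

In the rest of the proof we use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{CS-eq}
2\sqrt{sr}+2\sqrt{s\tilde r}+\sqrt{8\tau d}\le\sqrt{8(\tau+s)(d+r+\tilde r)}.
\end{equation}

(2) Suppose that $V$ satisfies the estimate with $\tau$ in place of $t$. It suffices to show that $SV:=S_{s,c}V$ satisfies it with $\tau+s$. Let $c\le b$, and let $r$ be optimal at $b+d$. If $r\ge d$, we use $r-d$ at $b$ and obtain $SV(b+d)-SV(b)\le2\sqrt{sd}$. If $r<d$, we use $0$ at $b$ and obtain the bound $2\sqrt{sr}+\sqrt{8\tau(d-r)}$. The case $b+d\le c$ is symmetric. If $b<c<b+d$, let $r$ and $\tilde r$ be optimal at $b+d$ and $b$. Then $r+\tilde r\le d$, and the difference is at most $2\sqrt{sr}+2\sqrt{s\tilde r}+\sqrt{8\tau(d-r-\tilde r)}$. By \eqref{CS-eq}, each of these bounds is at most $\sqrt{8(\tau+s)d}$.

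(3) Take a common partition. Write $V_k=V_{t_k}(\cdot;B)$, $\tilde V_k=V_{t_k}(\cdot;\tilde B)$ and $\tau_k=|\{B<\tilde B\}\cap[t_k,t]|$. We prove by induction that
\begin{equation}\label{induction-eq}
V_k(b)-\tilde V_k(\tilde b)+\sqrt{8\tau_k(\tilde b-b)}\le4\sqrt{h\tau_0}\quad\text{whenever }-h\le b\le\tilde b\le h.
\end{equation}
This is clear for $k=0$, and the case $k=n$, $\tilde b=b$ is (3). Let $k\ge1$ and $s=t_k-t_{k-1}$.

Suppose first that $B_k\ge\tilde B_k$, so that $\tau_k=\tau_{k-1}$. If $b\ge B_k$, the optimal $r$ for $V_k(b)$ is admissible for $\tilde V_k(\tilde b)$, and
$V_k(b)-\tilde V_k(\tilde b)\le V_{k-1}(b-r)-\tilde V_{k-1}(\tilde b-r)$.
If $\tilde b\le\tilde B_k$, the optimal $r$ for $\tilde V_k(\tilde b)$ is admissible for $V_k(b)$, and the same inequality holds with $+r$ in place of $-r$. In the remaining case, $b<B_k$ and $\tilde b>\tilde B_k$, it holds with $r=0$. The new arguments lie in $[-h,h]$ and still differ by $\tilde b-b$, so \eqref{induction-eq} follows.

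Suppose next that $B_k<\tilde B_k$, so that $\tau_{k-1}=\tau_k+s$. There are $r,\tilde r\ge0$, possibly zero, with $b-r\ge-h$, $\tilde b+\tilde r\le h$ and
$$
V_k(b)\le V_{k-1}(b-r)+2\sqrt{sr},\qquad \tilde V_k(\tilde b)\ge\tilde V_{k-1}(\tilde b+\tilde r)-2\sqrt{s\tilde r}.
$$
Now \eqref{induction-eq} follows from \eqref{CS-eq} and the induction hypothesis at $(b-r,\tilde b+\tilde r)$.
\end{proof}

\begin{lem}\label{extension-lm}
For paths which are right continuous with left limits, $V_t(b;A)$ is well defined, is nonincreasing in $A$, and has properties (1) and (2) of Lemma \ref{step-lm}. Moreover,
\begin{equation}\label{holder-eq}
|\Xi_t(A)-\Xi_t(\tilde A)|\le4\Big(t\sup_{[0,t]}|A-\tilde A|\Big)^{1/2}.
\end{equation}
If the paths $A_n$ are uniformly bounded, $A_n\to A$ a.e. on $[0,t]$, and $A_n(t)\to A(t)$, then $\Xi_t(A_n)\to\Xi_t(A)$.
\end{lem}

\begin{proof}
By Lemma \ref{step-lm}(3), $V_t(b;B)$ is nonincreasing in $B$. If $|B-\tilde B|\le\ep$, it follows that
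$$
V_t(b;B)\le V_t(b;\tilde B-\ep)=V_t(b+\ep;\tilde B)\le V_t(b;\tilde B)+\sqrt{8t\ep}.
$$
So the limit in Definition \ref{V-def} exists, uniformly in $b$ and in bounded $t$, and these inequalities and properties pass to the limit. Taking $b=A(t)\le\tilde A(t)+\ep$ gives \eqref{holder-eq}.

For the last assertion, choose step functions $B_n$ and $B$ within $\ep$ of $A_n$ and $A$. Then $|\{|B_n-B|>3\ep\}|\to0$. Applying Lemma \ref{step-lm}(3) to the pairs $(B_n,B-3\ep)$ and $(B+3\ep,B_n)$, we obtain $\limsup_n|\Xi_t(A_n)-\Xi_t(A)|\le C\sqrt{t\ep}$ with an absolute constant $C$.
\end{proof}

\begin{lem}\label{monotone-lm}
If $A$ is nondecreasing and $A_*$ is its least concave majorant on $[0,t]$, then $\Xi_t(A)=2\int_0^t\sqrt{A_*'(s)}\,ds$. If $A(s)=rs$ with $r\in\R$, then $\Xi_t(A)=\Phi(r)t$.
\end{lem}

\begin{proof}
Let $A$ first be a step function, and let $\Delta_k$ denote the increment over $[t_{k-1},t_k]$. Only maxima occur in the definition of $\Xi_t(A)$. It is therefore the maximum of $\sum_k2\sqrt{\Delta_kt\,\Delta_kb}$ over nondecreasing sequences with $b_k\ge A(t_k)$ and $b_n=A(t)$. The choice $b_k=A_*(t_k)$ gives the lower bound.

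For the upper bound, put $\mu_k=\ep+(\Delta_kA_*/\Delta_kt)^{1/2}$. The sequence $1/\mu_k$ is nondecreasing. At $k=0$, and whenever $\mu_{k+1}\ne\mu_k$, we have $A_*(t_k)=A(t_k)\le b_k$. Summation by parts therefore gives $\sum\Delta_kb/\mu_k\le\sum\Delta_kA_*/\mu_k$. Hence
$$
\sum_k2\sqrt{\Delta_kt\,\Delta_kb}\le\sum_k\Big(\mu_k\Delta_kt+\frac{\Delta_kA_*}{\mu_k}\Big)\le\ep t+2\int_0^t\sqrt{A_*'}.
$$

For general $A$, approximate uniformly by nondecreasing step functions. The concave majorants converge uniformly, so their derivatives converge a.e. The square roots of the derivatives are bounded in $L^2$, so their integrals converge. The last statement follows for $r\ge0$, and for $r<0$ by symmetry.
\end{proof}

\section{Location of the front}

In this section we prove Theorem \ref{location-tm}. The main step is a comparison between a smooth function and the value of the game. Its conclusion does not depend on the number of steps of the path.

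\begin{lem}\label{comparison-lm}
Let $R,k>0$ and $\nu\ge0$, and let $B$ be a step function on $[0,1]$ with $|B|\le R$. Let $w\in C^{1,2}((0,1]\times\R)$ satisfy $w\le R$, and $w(t,x)\to-\infty$ as $x/\sqrt t\to+\infty$. Write $p=-w_x$. Assume that, at every point where $0<p\le2kR$ and $w_{xx}\le kp$,
\begin{align}
w_t&<\nu p+p^2,\label{cond1}\\
w_t&<\nu p-p^2\quad\text{if in addition }w+B(t-)>0.\label{cond2}
\end{align}
Then, for all $t\in(0,1]$, $x\in\R$ and $|b|\le R$,
\begin{equation}\label{comparison-eq}
w(t,x)+b<\phi(t,x,b):=3R\,e^{k(V_t(b;B)-x+\nu t)}.
\end{equation}
\end{lem}

\begin{proof}
Write $V_t(b)=V_t(b;B)$. At a point where \eqref{comparison-eq} fails, we have $w\ge-R$ and $\phi\le2R$. Hence, for some constant $C$,
$$
V_t(b)+k^{-1}\ln(3/2)\le x\le C\sqrt t .
$$
Since $V_t\to0$ uniformly on $[-R,R]$ as $t\to0$, these points form a compact subset of $(0,1]\times\R\times[-R,R]$. Suppose that it is not empty, and let $(t_*,x_*,b_*)$ be a point of it with least time coordinate. Then $w+b-\phi\le0$ for $t\le t_*$, with equality at this point. Let $\phi_*=w(t_*,x_*)+b_*\in(0,2R]$. Maximality in $x$ gives $p=k\phi_*$ and $w_{xx}\le k^2\phi_*=kp$ at $(t_*,x_*)$, so the assumption applies there.

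Let $c=B(t_*-)$. For small $\delta>0$ we have $V_{t_*}=S_{\delta,c}V_{t_*-\delta}$ and, for all $|b|\le R$,
\begin{equation}\label{earlier-eq}
w(t_*-\delta,x_*)+b\le\phi_*\exp\big(k(V_{t_*-\delta}(b)-V_{t_*}(b_*)-\nu\delta)\big).
\end{equation}

Suppose that $b_*>c$. For small $\delta$, the point $b=b_*-p^2\delta$ lies in $[c,b_*]$, and so $V_{t_*-\delta}(b)\le V_{t_*}(b_*)-2p\delta$. We insert this in \eqref{earlier-eq}, subtract $\phi_*$, divide by $\delta$ and let $\delta\to0$. The result is $-w_t-p^2\le-2p^2-\nu p$, which contradicts \eqref{cond1}.

Suppose that $b_*\le c$. Then $w+c\ge\phi_*>0$ at $(t_*,x_*)$. There is $r=r(\delta)\in[0,c-b_*]$ with $V_{t_*-\delta}(b_*+r)=V_{t_*}(b_*)+2\sqrt{r\delta}$. Since $r\delta\to0$, \eqref{earlier-eq} with $b=b_*+r$ gives
$$
-\delta w_t+r\le-\nu p\delta+2(p+o(1))\sqrt{r\delta}+o(\delta)\le-\nu p\delta+r+p^2\delta+o(\delta).
$$
Thus $w_t\ge\nu p-p^2$, which contradicts \eqref{cond2}.
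\end{proof}

\begin{proof}[Proof of Theorem \ref{location-tm}]
By the symmetries of \eqref{main-eq} and of $V$, we may take $t=1$, and in (i) it is enough to bound $x_y(1)$ from above.

(i) Put
$$
h=|y|+\max_{[0,1]}|A|,\qquad R=2h+100,\qquad K=1+3\ln R,\qquad k=\nu=\sqrt{\ln(3R)}.
$$
Let $B$ be a step function with $|A-B|\le1$. Let $\hat Z$ be as in Lemma \ref{truncation-lm}, for $u_0=u_0^*$, and set $w=\hat Z-K-t$. Then $w\le R$, and by \eqref{gauss-eq}, $w\to-\infty$ as $x/\sqrt t\to+\infty$.

At a point where $0<p\le2kR$ and $w_{xx}\le kp$, we have $w_t\le kp+\hat\beta p^2-1$. As $\hat\beta\le1$, this gives \eqref{cond1}. If also $w+B(t-)>0$, then $\hat Z+A>K-1$, and so
$$
(\hat\beta+1)p^2\le2e^{1-K}(2kR)^2=\frac{8\ln(3R)}R<1.
$$
This gives \eqref{cond2}. Hence \eqref{comparison-eq} holds.

Let $b_0=A(1)-y$ and $b=b_0+K+3$. Then $|b|\le h+4+3\ln R\le R$. At $(1,x_y(1))$ we have $Z=-b_0\le R$, so that $w+b\ge2-\ln2>1$. Since $3R=e^{k^2}$, \eqref{comparison-eq} and Lemma \ref{step-lm}(2) yield
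$$
x_y(1)<V_1(b;B)+2k\le V_1(b_0;B)+\sqrt{8(4+3\ln R)}+2\sqrt{\ln(3R)}.
$$
For $R\ge100$, the last two terms add up to at most $8\sqrt{\ln R}$. Letting $B\to A$ proves (i).

\smallskip
(ii) Let $\vartheta$ be smooth and $1$-periodic, with values in $[0,1]$. Assume that $\vartheta=0$ on $[0,\frac12]$ and that $\vartheta=1$ on a set $E\subset[\frac12,1]$ of measure $\frac12-h^{-3}$. Put $A(t)=-h\vartheta(nt)$, where the integer $n$ will be chosen large in terms of $h$. Note that $A(0)=A(1)=0$.

First, we show that $\Xi_1(A)\le0$. Let $\delta=1/(2n)$, and let $B\le A$ be the step function which equals $0$ on the first half of each period and $-h$ on the second half. If $s$ is a multiple of $2\delta$, then $V_{s+\delta}(-r;B)\le V_s(0;B)-2\sqrt{r\delta}$ for all $r\ge0$. Hence
$$
V_{s+2\delta}(0;B)=\max_{0\le r\le h}\big\{V_{s+\delta}(-r;B)+2\sqrt{r\delta}\big\}\le V_s(0;B).
$$
It follows that $\Xi_1(A)\le V_1(0;B)\le0$.

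Next, we bound $x(1)$ from below. Let
$$
P(s)=-\ln\big(e^{h\vartheta(s)}-\tfrac12\big),\qquad \check u=1-\big(1-\tfrac12e^{A(t)}\big)(1-u).
$$
A direct computation shows that $\check u$ solves \eqref{main-eq} with growth rate $\frac d{dt}P(nt)$, and that
$$
\check Z:=\logit\check u-P(nt)=\ln\big(e^Z+\tfrac12\big).
$$
So $\check Z$ solves \eqref{Z-eq} with $P(nt)$ in place of $A$. Its initial value is $+\infty$ for $x<0$ and $-\ln2$ for $x>0$.

Let $\bar\beta(z)=\int_0^1\beta(z+P(s))ds$. We have $P\le1-h$ on $E$, and $\beta\ge-1$ everywhere. Thus, for large $h$,
$$
\bar\beta(z)\ge-2h^{-3}-e^{1-h/2}\ge-3h^{-3}\quad\text{for }z\le h/2.
$$
Let $G$ solve the heat equation with a smooth initial value $G_0$ such that $\mathbf 1_{x\le-1}\le G_0\le\mathbf 1_{x<0}$ and $|G_0'|\le2$. The function $\zeta=\frac h2G-1-t$ satisfies $\zeta\le h/2$ and $|\zeta_x|\le h$. Therefore
$$
\zeta_t-\zeta_{xx}-\bar\beta(\zeta)\zeta_x^2\le-1+3/h.
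$$
Define
$$
\Theta(\tau,z)=\int_0^\tau\big(\beta(z+P(s))-\bar\beta(z)\big)ds,\qquad \zeta^n=\zeta+\frac1n\Theta(nt,\zeta)\zeta_x^2 .
$$
The function $\Theta$ is periodic in $\tau$, and $\Theta$ and $\zeta$ are bounded together with their derivatives. Hence, uniformly on $[0,1]\times\R$,
$$
\zeta^n_t-\zeta^n_{xx}-\beta(\zeta^n+P(nt))(\zeta^n_x)^2=\zeta_t-\zeta_{xx}-\bar\beta(\zeta)\zeta_x^2+O(1/n).
$$
For large $n$ this is negative. Moreover $\zeta^n=\zeta$ at $t=0$ and at $t=1$. Comparing $\logit^{-1}(\zeta^n+P(nt))$ with $\check u$, we find $\check Z(1,\cdot)\ge\frac h2G(1,\cdot)-2$. At $x(1)$ we have $\check Z=\ln\frac32$, so $G(1,x(1))\le6/h$. As $G(1,x)\ge(4\pi)^{-1/2}\int_{x+1}^\infty e^{-z^2/4}dz$, this forces $x(1)\ge(2-o(1))\sqrt{\ln h}$ as $h\to\infty$.
\end{proof}

\section{Spreading speed interval and take-over property}

In this section we prove Theorems \ref{interval-tm} and \ref{takeover-tm} by comparison with constant growth rates.

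Let $r$ be a constant. By Theorem \ref{location-tm} and Lemmas \ref{extension-lm} and \ref{monotone-lm}, every level of $u(t,\cdot;u_0^*,r)$ has asymptotic speed $\Phi(r)$. If $r>0$ and $u_0\in X_c^+$, then $u(t,x;u_0,r)\to1$ uniformly in $|x|\le ct$ for each $c<2\sqrt r$, by \cite{ArWe}. We need this convergence with a rate.

\begin{lem}\label{constant-lm}
Let $r>0$, $0<c_1<2\sqrt r<c_2$ and $u_0\in X_c^+$. There is $\gamma>0$ such that, for large $t$,
$$
Y(t,x;u_0,r)\ge\gamma t\ \text{ for }|x|\le c_1t,\qquad Y(t,x;u_0,r)\le-\gamma t\ \text{ for }|x|\ge c_2t.
$$
For $u_0\in\tilde X_c^+$, the same bounds hold for $x\le c_1t$ and for $x\ge c_2t$.
\end{lem}

\begin{proof}
The upper bounds follow from the supersolutions $Ce^{\sqrt r(2\sqrt rt\pm x)}$. Let $u_0\in X_c^+$ and $c_1<c<2\sqrt r$. There is $t_0$ such that $u\ge1/2$ for $t\ge t_0$ and $|x|\le ct$. In this region, $v=1-u$ satisfies $v_t\le v_{xx}-rv/2$. Choose $\mu>0$ with $\mu^2+\mu c\le r/2$. Comparison gives $v\le2e^{-\mu c(t-t_0)}\cosh\mu x$ there, which implies the lower bound. Finally, a function in $\tilde X_c^+$ lies above all left translates of some element of $X_c^+$.
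\end{proof}

\begin{proof}[Proof of Theorem \ref{interval-tm}]
Every short interval is the difference of two long ones. So the finiteness of $\underline a$ and $\bar a$ implies
\begin{equation}\label{linear-eq}
\Big|\int_s^ta\Big|\le C(1+t-s)\quad\text{for all }s\le t.
\end{equation}
Let $r_1<\bar a<r_2$. By \eqref{linear-eq} and the definition of $\bar a$, the number $M=\sup_{s\le t}\int_s^t(a-r_2)$ is finite.

There are also intervals $[s_n,t_n]$ with $\int_{s_n}^{t_n}(a-r_1)\to\infty$. Let $\tau_n$ maximize $\tau\mapsto\int_{s_n}^\tau(a-r_1)$ on $[s_n,t_n]$. Then $\tau_n-s_n\to\infty$ by \eqref{linear-eq}, and $\int_\tau^{\tau_n}(r_1-a)\le0$ for all $\tau\in[s_n,\tau_n]$. Lemma \ref{stability-lm} now gives, for every $t>0$ and $x\in\R$,
$$
Y(t,x;u_0,r_1)\le\sup_{s\in\R}Y(t,x;u_0,a(s+\cdot))\le Y(t,x;u_0,r_2)+M.
$$
For the first inequality we have taken $s=\tau_n-t$ with $n$ large. In the same way, if $r_1<\underline a<r_2$, there is $M'$ with
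$$
Y(t,x;u_0,r_1)-M'\le\inf_{s\in\R}Y(t,x;u_0,a(s+\cdot))\le Y(t,x;u_0,r_2).
$$
All the assertions follow from these two chains of inequalities, the results for constant growth rates recalled above, and the continuity of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{takeover-tm}]
By the ergodic theorem, for a.e. $\omega$ we have $A(t)/t\to\hat a$, and hence $\max_{s\le t}|A(s)-\hat as|=o(t)$. Theorem \ref{location-tm} and Lemmas \ref{extension-lm} and \ref{monotone-lm} give $x_y(t)=\Phi(\hat a)t+o(t)$ for every $y\in\R$. This proves the assertions for $u_0^*$.

Let $\hat a>0$. By Lemma \ref{stability-lm}, $\sup_x|Y(t,x;u_0,a)-Y(t,x;u_0,\hat a)|=o(t)$. The remaining assertions then follow from Lemma \ref{constant-lm}.
\end{proof}

\begin{rk}\label{takeover-rk}
The proof uses only the convergence of $A(t)/t$. If $a\ge0$ and $\hat a>0$, initial functions with $M=\sup u_0>1$ may be allowed, as in \cite{SaSh1}. Indeed, the solution then lies between $u(\cdot;u_0/M,a)$ and $\min\{Mu(\cdot;u_0/M,a),\,1+Me^{-A(t)}\}$.
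\end{rk}

\section{Fluctuations and the critical case}

In this section we prove Theorems \ref{fluctuation-tm} and \ref{universal-tm}. We then consider other initial functions and the equation with white noise.

\subsection{Scaling limits of the front}

Every scaling limit of $A$ gives a scaling limit of the front.

\begin{lem}\label{scaling-lm}
Let $h_T\to\infty$ and $\alpha_T(s)=A(Ts)/h_T$. If $\alpha_T\Rightarrow\alpha$ in $C([0,1])$, then $x(T\cdot)/\sqrt{Th_T}\Rightarrow\Xi_\cdot(\alpha)$ in $C([0,1])$. If $\alpha_T\Rightarrow\alpha$ in Skorokhod's $M_1$ topology on $[0,1]$, then $x(T)/\sqrt{Th_T}\Rightarrow\Xi_1(\alpha)$.
\end{lem}

\begin{proof}
By Theorem \ref{location-tm} and the scaling property of $V$,
\begin{equation}\label{scaled-eq}
\sup_{s\in[0,1]}\Big|\frac{x(Ts)}{\sqrt{Th_T}}-\Xi_s(\alpha_T)\Big|\le8\Big(\frac{\ln(100+2h_T\|\alpha_T\|_\infty)}{h_T}\Big)^{1/2}.
\end{equation}
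The right side tends to $0$ in probability. The map $\alpha\mapsto\Xi_\cdot(\alpha)$ is continuous on $C([0,1])$ by \eqref{holder-eq}. An $M_1$-convergent sequence is uniformly bounded, and converges at $s=1$ and at the continuity points of its limit (see \cite[Chapter 12]{Whi}). So $\Xi_1$ is $M_1$-continuous by Lemma \ref{extension-lm}. The continuous mapping theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fluctuation-tm}]
(i) By symmetry we may assume $\hat a>0$. Put $m=A(T)/T$, which tends to $\hat a$ almost surely. By {\bf (H)} and a Taylor expansion of the square root, it suffices to show that $T^{-1/2}(x(T)-2\sqrt m\,T)\to0$ in probability.

The number $R=\sup_{t\ge0}(-A(t))$ is a.s. finite. With this $R$, Lemma \ref{truncation-lm} gives $\hat\beta\le1$. So $e^{\hat Z}$ is a bounded subsolution of the heat equation, with initial value $e^Ru_0^*$. Thus $\hat Z(T,x)\le R-x^2/(4T)$ for $x>0$. As $\hat Z(T,x(T))\ge-A(T)-1$, we obtain
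$$
x(T)\le2\sqrt{T(A(T)+R+1)}=2\sqrt m\,T+O(1).
$$

For the lower bound, let $\tilde a$ equal $r_1=m+T^{-1/3}$ on $[0,T/2)$ and $r_2=m-T^{-1/3}$ on $[T/2,T]$. Let $\tilde A$ be its primitive and $\tilde u=u(\cdot;u_0^*,\tilde a)$. Since $\tilde A(T)=A(T)$, Lemma \ref{stability-lm} gives
\begin{equation}\label{tent-eq}
Y(T,\cdot)\ge\logit\tilde u(T,\cdot)-y_T,\qquad y_T=\max_{[0,T]}(A-\tilde A).
\end{equation}
Here
$$
\frac{y_T}{\sqrt T}=\max_{0\le s\le1}\Big\{\frac{A(Ts)-sA(T)}{\sqrt T}-T^{1/6}\min\{s,1-s\}\Big\}.
$$
The first term in the braces is tight in $C([0,1])$ and vanishes at both endpoints. Hence $y_T/\sqrt T\to0$ in probability.

For $a\equiv1$, the front is at $2t-\frac32\ln t+O(1)$, by \cite{Bra}. We rescale this to the rates $r_1$ and $r_2$, and use that half of a solution is a subsolution when the growth rate is positive. It follows that, for large $T$ and $T/2\le t\le T$,
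$$
\tilde u(t,x)\ge\tfrac14\quad\text{for }x\le\ell(t):=\sqrt{r_1}\,T+2\sqrt{r_2}\,(t-T/2)-C\ln T .
$$
In this region $v=1-\tilde u$ satisfies $v_t\le v_{xx}-r_2v/4$. With $\mu=\sqrt{r_2}/10$, comparison gives $v\le e^{\mu(x-\ell(t))}+e^{-r_2(t-T/2)/4}$. Together with \eqref{tent-eq}, this shows that $x(T)\ge\ell(T)-(y_T+2)/\mu$ when $T$ is large and $y_T\le\sqrt T$. Since $\ell(T)=2\sqrt m\,T-O(T^{1/3})$, (i) follows.

\smallskip
(ii) The convergence is Lemma \ref{scaling-lm} with $h_T=\sqrt T$. The law is symmetric because $\Xi_1$ is odd.

Let $\alpha$ be smooth with $\alpha(0)=0$. Apply \eqref{gauss-eq} and Theorem \ref{location-tm} to $A=h\alpha$, and let $h\to\infty$. Together with symmetry, this gives
\begin{equation}\label{energy-eq}
|\Xi_1(\alpha)|\le2\Big(\int_0^1|\alpha'|\Big)^{1/2}\le2\Big(\int_0^1\alpha'^2\Big)^{1/4}.
\end{equation}
By density, \eqref{energy-eq} holds for all $\alpha\in H^1(0,1)$ with $\alpha(0)=0$. By Lemma \ref{monotone-lm}, it is an equality for linear $\alpha$. So the infimum of $\frac12\int_0^1\alpha'^2$ is $1/32$, both on the closed set $\{\Xi_1\ge1\}$ and on the open set $\{\Xi_1>1\}$. Since $\P(\Xi_1(W)>r)=\P(\Xi_1(r^{-2}W)>1)$, the tail estimate follows from Schilder's theorem \cite[Chapter VIII]{ReYo}.

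\smallskip
(iii) Apply \eqref{scaled-eq} with $h_T=\sqrt{2\sigma^2T\ln\ln T}$. The set of limit points is the image under $\Xi_1$ of Strassen's limit set. This image is $[-2,2]$, by \eqref{energy-eq} and the values of $\Xi_1$ on linear paths.
\end{proof}

\subsection{Reactions which are not of KPP type}

For \eqref{g-eq} we put $Y=\int_{1/2}^udv/g(v)$, $Z=Y-A$ and $\beta(Y)=g'(u)$. With these definitions, the equation for $Z$ in \eqref{Z-eq} and the identities \eqref{hatZ-eq} remain valid. So does \eqref{gauss-eq}, with $|a|$ multiplied by $M:=\max|g'|$. The assumptions on $g$ imply that $Y-\logit u$ is bounded, and hence that
\begin{equation}\label{beta-eq}
|\beta(Y)+\sgn Y|\le Ce^{-|Y|}.
\end{equation}
The inequality $\beta\le1$ may now fail. We compensate for this by using that a Brownian path spends little time near any given level.

\begin{lem}\label{universal-lm}
Let $\alpha\in C([0,1])$ have a jointly continuous local time $L$, that is, $\int_0^tF(\alpha(s))ds=\int_\R F(v)L(t,v)dv$ for all continuous $F$. Let $h_n\to\infty$ and $A_n/h_n\to\alpha$ uniformly, and let $x^n(t)$ be the front position of \eqref{g-eq} with $a=A_n'$. Then $x^n(t)/\sqrt{h_n}\to\Xi_t(\alpha)$ uniformly in $t\in[0,1]$.
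\end{lem}

\begin{proof}
The function $g(1-\cdot)$ satisfies the same assumptions as $g$, so it suffices to prove the upper bound. Fix $\eta\in(0,1/3)$ and a step function $B$ with $|B-\alpha|\le\eta$. Put
$$
R=\|\alpha\|_\infty+2,\qquad k=1/\eta,\qquad N=M(2kR)^2.
$$
Let $\rho\ge0$ be smooth and compactly supported, with $\rho=1$ on $[-1,1]$. For $0<\ep<\eta$, set
$$
\Gamma(t,z)=\int_0^t\rho\Big(\frac{z+\alpha(s)}\ep\Big)ds=\ep\int_\R\rho(v)L(t,\ep v-z)dv .
$$
Then $\Gamma_z=\int_\R\rho'(v)L(t,\ep v-z)dv$. Since $L$ is bounded and uniformly continuous and $\int\rho'=0$, both $\Gamma$ and $\Gamma_z$ tend to $0$ uniformly as $\ep\to0$. Fix $\ep$ so small that $N\Gamma\le\eta$ and that $J=1-N\Gamma_z$ satisfies
\begin{equation}\label{J-eq}
J\ge\tfrac12,\qquad (M+1)(2kR)^2\,|J^{-1}-1|\le\eta/4 .
\end{equation}

Write $h=h_n$. Let $\hat Z$ be the truncation of $Z$ at level $hR$, and put $z(t,x)=h^{-1}\hat Z(t,\sqrt h\,x)$. By \eqref{hatZ-eq} and \eqref{beta-eq},
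$$
z_t=h^{-1}z_{xx}+\hat\beta z_x^2,\qquad \hat\beta=\beta(Y)+o(1).
$$
Here and below, $o(1)$ is uniform as $n\to\infty$. Where $|Y|\le\ep h/2$, we have $z+\alpha=Y/h+o(1)$, and so $\Gamma_t(t,z)=1$. Elsewhere, $\beta(Y)=-\sgn Y+o(1)$. Also $Y/h\ge z+\alpha-o(1)$ everywhere. Therefore
\begin{equation}\label{two-bounds-eq}
\hat\beta\le1+M\Gamma_t(t,z)+o(1)\ \text{ everywhere},\qquad \hat\beta\le-1+o(1)\ \text{ where }z+\alpha\ge\ep.
\end{equation}

We apply Lemma \ref{comparison-lm}, with $\nu=0$, to $w=z-N\Gamma(t,z)-\eta(2+t)$. At a point where $0<p\le2kR$ and $w_{xx}\le kp$, we have, for large $n$,
$$
w_t=h^{-1}\Big(w_{xx}+N\Gamma_{zz}\frac{p^2}{J^2}\Big)+\hat\beta\,\frac{p^2}J-N\Gamma_t-\eta\le\hat\beta p^2-N\Gamma_t-\frac\eta2,
$$
by \eqref{J-eq}. The first bound in \eqref{two-bounds-eq} gives \eqref{cond1}. If $w+B(t-)>0$, then $z+\alpha>\eta>\ep$, and the second bound gives \eqref{cond2}. Hence \eqref{comparison-eq} holds.

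At $x=x^n(t)/\sqrt h$ we have $z=-\alpha(t)+o(1)$, so $w\ge-\alpha(t)-5\eta$ for large $n$. Taking $b=\alpha(t)+6\eta$ in \eqref{comparison-eq}, we obtain, for all $t\in(0,1]$,
$$
\frac{x^n(t)}{\sqrt{h_n}}\le V_t(b;B)+\eta\ln\frac{3R}\eta\le\Xi_t(\alpha)+\sqrt{56\eta}+\eta\ln\frac{3R}\eta .
$$
It remains to let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal-tm}]
The function $u(Tt,\sqrt Tx)$ solves \eqref{g-eq} with $A$ replaced by $A(T\cdot)$. Almost every Brownian path has a jointly continuous local time \cite[Chapter VI]{ReYo}. The theorem thus follows from Lemma \ref{universal-lm}, with $h=\sqrt T$, and the extended continuous mapping theorem \cite[Section 3.4]{Whi}.
\end{proof}

\subsection{Other initial functions}

For $y\in C(\R)$ and $s>0$, let $y_\pm=\max\{\pm y,0\}$ and
$$
Q_sy(x)=\inf_{z\in\R}\Big\{y(z)+\frac{(x-z)^2}{4s}\Big\},\qquad G_sy=Q_s(y_+)-Q_s(y_-).
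$$
We consider $u_0\in X_c^+$, in which case we put $d(x)=|x|$, and $u_0\in\tilde X_c^+$ with $\sup u_0<1$, in which case we put $d(x)=x_+$. Given $\alpha\in C([0,1])$ with $\alpha(0)=0$, and $m\in\N$, define
$$
y^m_1=-\frac m4d^2+\alpha\Big(\frac1m\Big),\qquad
y^m_j=G_{1/m}\,y^m_{j-1}+\alpha\Big(\frac jm\Big)-\alpha\Big(\frac{j-1}m\Big)\quad(2\le j\le m).
$$

\begin{tm}\label{other-data-tm}
The limit $\mathcal Y(\alpha)=\lim_{m\to\infty}y^m_m$ exists uniformly on $\R$. If {\bf (H)} holds with $\hat a=0$, then
$$
T^{-1/2}\logit u(T,T^{3/4}\,\cdot\,;u_0,a)\Rightarrow\mathcal Y(\sigma W)
$$
in the topology of locally uniform convergence.
\end{tm}

\begin{proof}
Take any sequence $T\to\infty$ and deterministic growth rates, possibly depending on $T$, such that $A(T\cdot)/h\to\alpha$ uniformly, where $h=\sqrt T$. Such rates exist for every $\alpha$. By the extended continuous mapping theorem, it suffices to show that $y^m_m$ converges and that $h^{-1}Y(T,\sqrt{Th}\,\cdot)$ has the same limit.

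Let $t_j=jT/m$, and let $\tilde A=A(t_j)$ on $[t_j,t_{j+1})$. Define $\tilde u$ by starting from $u_0$, solving the heat equation between the times $t_j$, and adding $A(t_j)-A(t_{j-1})$ to $\logit\tilde u$ at time $t_j$. Then $\logit\tilde u-\tilde A$ is continuous in time and solves \eqref{Z-eq} with $\tilde A$ between the jumps. The proof of Lemma \ref{stability-lm} applies in both directions. Since $\tilde A(T)=A(T)$, it gives
\begin{equation}\label{splitting-eq}
h^{-1}\big|Y(T,\cdot)-\logit\tilde u(T,\cdot)\big|\le\ep_m+o(1),\qquad \ep_m=\sup_{|s-s'|\le1/m}|\alpha(s)-\alpha(s')|.
\end{equation}

We claim that $h^{-1}\logit\tilde u(t_j,\sqrt{Th}\,\cdot)\to y^m_j$ locally uniformly. For $j=1$ this follows from the formula for the heat kernel and $\ln T=o(h)$. Suppose it holds for $j-1$, and write $y=y^m_{j-1}$. At time $t_{j-1}$, the nonpositive functions $h^{-1}\ln\tilde u$ and $h^{-1}\ln(1-\tilde u)$ converge to $-y_-$ and $-y_+$. In the rescaled variable, the heat flow up to time $t_j$ convolves both $\tilde u$ and $1-\tilde u$ with $(mh/4\pi)^{1/2}e^{-mhx^2/4}$. By Laplace's method, the two limits become $-Q_{1/m}(y_-)$ and $-Q_{1/m}(y_+)$. Subtracting them and adding the jump proves the claim.

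By the claim and \eqref{splitting-eq}, $|y_m^m-y_{m'}^{m'}|\le\ep_m+\ep_{m'}$ on $\R$. So $\mathcal Y(\alpha)$ exists, and the required convergence follows on letting $m\to\infty$ in \eqref{splitting-eq}.
\end{proof}

\subsection{Infinite means and white noise}

When the limit of $A$ is nondecreasing, the limit law can be explicit. Let $\ell_k=U_k\prod_{j<k}(1-U_j)$, where the $U_j$ are independent and uniform on $[0,1]$. We use the following theorem of Pitman and Uribe Bravo \cite{PiUr}. If $X$ is a L\'evy process with continuous one-dimensional distributions, then the collection of lengths and increments of the linear pieces of its concave majorant on $[0,1]$ has the law of $\{(\ell_k,X^k_{\ell_k})\}_{k\ge1}$. Here the $X^k$ are independent copies of $X$, independent of the $U_j$.

\begin{rk}\label{stable-rk}
Suppose that $T^{-1/\gamma}A(T\cdot)$ converges in law, in the $M_1$ topology, to a stable process $X$ of index $\gamma\in(0,2)$. By Lemma \ref{scaling-lm}, $T^{-(1+1/\gamma)/2}x(T)\Rightarrow\Xi_1(X)$. If $X$ is a subordinator, then by Lemma \ref{monotone-lm} the limit has the law of $2\sum_k\ell_k^{(1+1/\gamma)/2}(X_1^k)^{1/2}$.
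\end{rk}

Finally, consider the It\^o equation
\begin{equation}\label{spde-eq}
du=(u_{xx}+u(1-u))dt+\kappa u\,dW_t,\qquad u(0,\cdot)=u_0^*,
\end{equation}
with $\kappa>0$. Let $q(t)$ be the spatially constant solution with $q(0)=1$, and define $\xi(t)$ by $u(t,\xi(t))=q(t)/2$. The speed in part (i) below is known (see \cite{OVZ}) and is included for comparison.

\begin{coro}\label{spde-cor}
\begin{itemize}
\item[(i)] If $\kappa^2<2$, then $\xi(T)/T\to2\sqrt{1-\kappa^2/2}$ almost surely.
\item[(ii)] If $\kappa^2=2$, then $T^{-3/4}\xi(T)\Rightarrow2^{5/4}\sum_{k\ge1}\ell_k^{3/4}\sqrt{(N_k)_+}$, where the $N_k$ are independent standard normal variables, independent of the $\ell_k$.
\item[(iii)] If $\kappa^2>2$, then $\xi(T)=O(\sqrt T)$ almost surely.
\end{itemize}
\end{coro}

\begin{proof}
As in \cite{SaSh1}, we divide by a spatially constant solution. By It\^o's formula, $u/q$ solves \eqref{main-eq} with $a=q$, and
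$$
A(t)=\ln\Big(1+\int_0^te^{(1-\kappa^2/2)s+\kappa W_s}ds\Big).
$$
If $\kappa^2<2$, then $A(t)/t\to1-\kappa^2/2$, and Remark \ref{takeover-rk} applies. If $\kappa^2>2$, then $A$ is bounded, and (iii) follows from Theorem \ref{location-tm} and \eqref{holder-eq}.

If $\kappa^2=2$, Brownian scaling and Laplace's method give $T^{-1/2}A(Ts)\Rightarrow\sqrt2\max_{[0,s]}W$ in $C([0,1])$. The concave majorant of the running maximum of $W$ has the same increasing pieces as the concave majorant of $W$, and is constant afterwards. So (ii) follows from Lemmas \ref{scaling-lm} and \ref{monotone-lm} and the theorem of \cite{PiUr}.
\end{proof}

\end{document}
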